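\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Delayed Dynamics toward Exact Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact stationary path law, at arbitrary delay, for a class of
stochastic dynamics defined by a commutation relation. The class includes
nonlinear Langevin equations. We prove that it contains every time-reversible
model among finite-state elements with a fixed set of allowed jumps, and among
scalar Langevin equations with additive noise. For the resonance between noise
and delay, we obtain the residence time histogram and the resonance condition
of an asymmetric binary element in continuous time. We also derive this
histogram, below the delay, from a double-well Langevin equation.
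\end{abstract}

\section{INTRODUCTION}

Feedback acts with a delay in physiological control \cite{mackey} and in
optical and electronic devices \cite{curtin}, usually in the presence of
noise. Ohira \cite{ohira} proposed two models that put delay to use: an
encryption scheme, and an asymmetric binary element whose residence time
histogram has a peak at the delay. His simulations showed that the peak is
highest at an intermediate noise level. Ohira and Sato \cite{sato} computed
this histogram exactly, using the fact that successive states of the element
are independent. Tsimring and Pikovsky \cite{tp} introduced a symmetric
element in continuous time, which lacks this independence, and found its
correlation function. Residence times were then analyzed in
\cite{masoller,curtin}, and for excitable elements in
\cite{piwonski,pototsky}. Fischer and Imkeller \cite{fi} solved the symmetric
element exactly, and linked it heuristically to a Langevin equation. Kimizuka,
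Munakata and Rosinberg \cite{kmr} used time reversibility to treat two coupled
elements at lags up to the delay, and left longer lags as their main open
problem. For Langevin equations, exact stationary laws have to our knowledge
been limited to the linear case \cite{kuchler,rmt} and to equations reducible
to it. Nonlinear equations are treated by approximation
\cite{guillouzic,loos,dhuys}.

In this paper we give one formula for the stationary law of a class of jump
processes and nonlinear Langevin equations with delay (Theorem 1). We then
show that time reversibility forces a model into this class (Theorem 2). These
results give the correlations of the model of \cite{kmr} at all lags. We apply
them to a noisy version of Ohira's first model, and then to the resonance
(Theorems 3 and 4).

The coupling that we use comes from the theory of intertwined Markov
processes, where one process drives a second one \cite{df,fill,bps}. A similar
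commutation relation is known for probabilistic cellular automata
\cite{casse}. What we add is the closed loop, in which a process is driven by
its own past, together with the converse and the applications.

\section{THE COMMUTING FEEDBACK MODEL}

We start from a \emph{free} Markov process with state space $S$, generator $L$
and invariant measure $m$. It is of one of two kinds.
\begin{itemize}
\item[(J)] $S$ is finite, and $L(x,y)$, $x\ne y$, are irreducible jump rates.
\item[(D)] $S$ is $\mathbb R^d$ or a flat torus,
$L=D\Delta-\nabla U\cdot\nabla$ with $U$ smooth, and
$m\propto e^{-U/D}dx$. The mass of $m$ may be infinite.
\end{itemize}
Let $\mathsf P$ be the free path measure with one-time marginals $m$. The
adjoint $L^*$ of $L$ in $L^2(m)$ generates the time-reversed free process. In
case (D), $L^*=L$.

The feedback is specified by a function $k(x,z)>0$ of the present state $x$
and the delayed state $z=X_{t-\tau}$. In case (D) we take $k$ smooth and
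symmetric. The delayed dynamics has the jump rates
\begin{equation}\label{rates}
w(x,y|z)=L(x,y)\,\frac{k(y,z)}{k(x,z)}
\end{equation}
in case (J), and in case (D) it is
\begin{equation}\label{sde}
dX_t=b(X_t,X_{t-\tau})\,dt+\sqrt{2D}\,dB_t,\qquad
b=-\nabla U+2D\nabla_x\log k .
\end{equation}
On $\mathbb R^d$ we assume that every drift, including the free one, satisfies
$x\cdot b(x,z)\le C_R(1+|x|^2)$ for $|z|\le R$. This excludes explosion.

We call the feedback \emph{commuting} if, for some continuous function $V$,
\begin{equation}\label{comm}
\bigl(L_x-V(x)\bigr)k(x,z)=\bigl(L^*_z-V(z)\bigr)k(x,z).
\end{equation}
In case (J) this says that the matrix $K(x,z)=k(x,z)m(z)$ commutes with $L-V$.
For example, $K$ may be any function of $L-V$ with positive entries.

The window $W_t=(X_{t+s})_{0\le s\le\tau}$ is a Markov process. For a path
$\omega$ on $[0,\tau]$, put
\[
F(\omega)=k(\omega_\tau,\omega_0)\exp\Bigl(-\int_0^\tau V(\omega_s)\,ds\Bigr),
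\qquad Z=\int F\,d\mathsf P .
\]

\begin{theorem}
Assume (\ref{comm}) and $Z<\infty$. The unique stationary law of the window is
\begin{equation}\label{law}
\mu(d\omega)=Z^{-1}F(\omega)\,\mathsf P(d\omega),
\end{equation}
and the law of $W_t$ converges to $\mu$ in total variation from every initial
window. If $L=L^*$ and $k$ is symmetric, the stationary process $X$ is
time-reversible.
\end{theorem}

\begin{proof}
Write $\psi=\log k$, $\rho=L_xk/k$ and $\rho^*=L_z^*k/k$, and let $\theta$
denote time reversal of a path. Fix $0<t<\tau$, and first consider two
independent free paths $\xi,\zeta$ on $[0,t]$. In case (D) define the
Stratonovich integrals
\[
I_x=\int_0^t\nabla_x\psi(\xi,\zeta)\circ d\xi,\qquad
I_z=\int_0^t\nabla_z\psi(\xi,\zeta)\circ d\zeta .
\]
In case (J) let $I_x$ and $I_z$ be the sums of the increments of
$\psi(\xi,\zeta)$ at the jumps of $\xi$ and of $\zeta$; there are no common
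jumps. In both cases $I_x$ and $I_z$ change sign under $\theta$, and
\begin{equation}\label{chain}
I_x+I_z=\psi(\xi_t,\zeta_t)-\psi(\xi_0,\zeta_0).
\end{equation}

Run the dynamics with the prescribed input $\zeta$ in place of the delayed
state. Let $M(\xi|\zeta)$ be its density relative to the free process with the
same starting point. Define $M^*$ in the same way from $L^*$ and the
transposed kernel. The path density of a jump process, or Girsanov's formula
in Stratonovich form, gives
\[
\log M(\xi|\zeta)=I_x-\int_0^t\rho(\xi,\zeta)\,ds,\qquad
\log M^*(\theta\zeta|\theta\xi)=-I_z-\int_0^t\rho^*(\xi,\zeta)\,ds .
\]
In case (D) we have used $\rho=L_x\psi+D|\nabla_x\psi|^2$ and the vanishing
covariation of $\xi$ and $\zeta$. By (\ref{comm}), $\rho+V(z)=\rho^*+V(x)$.
With (\ref{chain}) this yields, $\mathsf P\otimes\mathsf P$-almost everywhere,
\begin{equation}\label{exchange}
k(\xi_0,\zeta_0)\,e^{-\int V(\zeta)}M(\xi|\zeta)
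=k(\xi_t,\zeta_t)\,e^{-\int V(\xi)}M^*(\theta\zeta|\theta\xi).
\end{equation}

Now take a single path on $[0,\tau+t]$. Let $\zeta$ be its piece on $[0,t]$
and $\xi$ its piece on $[\tau,\tau+t]$. The free process has a transition
density across the gap of length $\tau-t$, so (\ref{exchange}) also holds
$\mathsf P$-almost everywhere for these two pieces. Multiplying by
$\exp(-\int_t^\tau V)$ gives
\begin{equation}\label{step}
F(W_0)\,M(\xi|\zeta)=F(W_t)\,M^*(\theta\zeta|\theta\xi).
\end{equation}
The left side, divided by $Z$, is the density of the delayed process started
from $\mu$. Under $\mathsf P$, given $W_t$, the path $\theta\zeta$ is a free
$L^*$-process started at $X_t$. Hence $M^*$ integrates to one, and $W_t$ has
law $\mu$. Repeating the step gives invariance for all times.

For a path $\omega$ on $[0,\tau+T]$, let $\Lambda(\omega)$ be the density of
the delayed process given its first window, relative to the free process.
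Define $\Lambda^*$ likewise. Applying (\ref{step}) to successive steps gives
\begin{equation}\label{long}
F(W_0)\Lambda(\omega)=F(W_T)\Lambda^*(\theta\omega).
\end{equation}
In the symmetric case $\Lambda^*=\Lambda$, and $F$ and $\mathsf P$ are
invariant under $\theta$. Then (\ref{long}) is reversibility.

In case (J), the probability that $W_{2\tau}$ equals a given constant path is
bounded below uniformly in $W_0$. This Doeblin condition gives uniqueness and
convergence. In case (D), Girsanov's formula shows that the law of $W_{2\tau}$
is equivalent to $\mathsf P$ for every $W_0$. Doob's theorem \cite{doob}
states that a chain with mutually equivalent transition laws and an invariant
probability converges to it in total variation from every point. This finishes
the proof.
\end{proof}

For $b=-\alpha x+\beta z$ one takes $U=0$ and
$V=(\alpha^2-\beta^2)x^2/4D$, which gives the known Gaussian solution
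\cite{kuchler,rmt}. A nonlinear example, bistable for $\alpha,\beta>0$, is the
phase oscillator
\[
dX_t=-\bigl[\alpha\sin(X_t-X_{t-\tau})+\beta\sin(X_t+X_{t-\tau})\bigr]dt
+\sqrt{2D}\,dB_t
\]
on the circle. Here $U=0$ and $2D\log k=\alpha\cos(x-z)+\beta\cos(x+z)$, a
classical kernel in the theory of Mathieu functions. We have
$\rho-\rho^*=(\alpha\beta/D)(\sin^2x-\sin^2z)$. For all $\tau$ and $D$, the
stationary density relative to Wiener measure is therefore proportional to
\[
\exp\Bigl[\frac{\alpha\cos(\omega_\tau-\omega_0)
+\beta\cos(\omega_\tau+\omega_0)}{2D}
-\frac{\alpha\beta}{D}\int_0^\tau\sin^2\omega_s\,ds\Bigr].
\]

In case (J), Theorem 1 also gives the correlations beyond the delay. Let $H_n$
be the matrix on $S^{n+1}$ under which coordinate $0$ evolves by $L-V$, while
each coordinate $j\ge1$ jumps with the rates $w(\cdot,\cdot|x_{j-1})$. Let
$g_n$ denote multiplication by $g(x_n)$.

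\begin{corollary}
Assume (\ref{comm}) in case (J). For $n\ge0$ and $0\le r\le\tau$, the
stationary correlation $\langle f(X_0)g(X_{n\tau+r})\rangle$ equals
\[
\frac1Z\sum_{x_0,\dots,x_{n+1}}m(x_0)f(x_0)k(x_1,x_0)\,
\bigl(e^{rH_n}g_ne^{(\tau-r)H_n}\bigr)(x_0,\dots,x_n;\,x_1,\dots,x_{n+1}).
\]
\end{corollary}

\begin{proof}
Cut the path into pieces $\xi^j=W_{j\tau}$, $0\le j\le n$. Its density is
$Z^{-1}F(\xi^0)\prod_{j\ge1}M(\xi^j|\xi^{j-1})$. For fixed starting points
$x_j$, the resulting weight is $m(x_0)k(x_1,x_0)/Z$ times the weight of the
$n+1$ pieces run simultaneously under $H_n$. It remains to require that piece
$j$ ends at $x_{j+1}$, and to sum.
\end{proof}

\section{THE REVERSIBLE MODELS}

We next show that (\ref{comm}) plays the role of detailed balance for delayed
dynamics. For arbitrary rates $w$, write $R(x,z)=\sum_{y\ne x}w(x,y|z)$.

\begin{theorem}
Fix $\tau>0$.

(a) Let $S$ be a finite connected graph, and let $w(x,y|z)$ be any rates that
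are positive exactly on its edges, for every $z$. The stationary process is
reversible if and only if
\begin{itemize}
\item[(i)] $w(x,y|z)\,w(y,x|z)$ does not depend on $z$;
\item[(ii)] $w(x,y|z)/w(y,x|z)=k(y,z)^2/k(x,z)^2$ on the edges, for some
symmetric $k>0$;
\item[(iii)] $R(x,z)-R(z,x)=v(x)-v(z)$ for some $v$.
\end{itemize}
The rates then have the form (\ref{rates}) with $L=L^*$, and (\ref{comm})
holds.

(b) Let $b$ be any smooth function on $\mathbb R^2$ obeying the growth
condition. The equation $dX_t=b(X_t,X_{t-\tau})dt+\sqrt{2D}\,dB_t$ has a
reversible stationary solution if and only if $b=2D\,\partial_x\log k$, where
$k$ is symmetric, (\ref{comm}) holds with $L=D\,\partial^2$, and $Z<\infty$.
\end{theorem}

\begin{proof}[Proof of (a)]
Given (i)--(iii), put $L(x,y)=\sqrt{w(x,y|z)w(y,x|z)}$ and take $m$ uniform.
Then (\ref{rates}) holds, $\rho(x,z)=R(x,z)+L(x,x)$, and
$\rho^*(x,z)=\rho(z,x)$. So (\ref{comm}) holds with $V(x)=v(x)+L(x,x)$, and
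Theorem 1 gives reversibility.

For the converse we adapt Kolmogorov's cycle criterion. Fix $o\in S$. A
\emph{loop} is a path with finitely many jumps, all along edges and no two
exactly $\tau$ apart, that equals $o$ outside a bounded interval. Jumps may be
arbitrarily close together, so a loop can be prescribed freely near finitely
many times. The constant window $o$ has positive stationary probability, and
the density of a loop is continuous in its jump times. Reversibility therefore
gives every loop the same density as its reversal. With
$A(x,z)=R(x,z)-R(z,x)$, this reads
\begin{equation}\label{loop}
J:=\sum_{\text{jumps }s}\log
\frac{w(\omega_{s-},\omega_s|\omega_{s-\tau})}
{w(\omega_s,\omega_{s-}|\omega_{s+\tau})}
=\int A(\omega_s,\omega_{s-\tau})\,ds .
\end{equation}

Take a jump $x\to y$ at time $s$, with $\omega_{s-\tau}=z$ and
$\omega_{s+\tau}=o$, and move it slightly. Since $J$ is unchanged,
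$A(x,z)-A(y,z)+A(o,x)-A(o,y)=0$. By connectedness, $A(x,z)-A(x,o)$ does not
depend on $x$. Setting $x=z$ gives (iii) with $v=A(\cdot,o)$. The integral in
(\ref{loop}) then vanishes, so $J=0$ for every loop.

Next insert a fast closed walk $x_0,\dots,x_n=x_0$ at a time $s$ near which
$\omega_s=x_0$, $\omega_{s-\tau}=z$ and $\omega_{s+\tau}=z'$. The other terms
of $J$ are unchanged, so
\[
\prod_iw(x_i,x_{i+1}|z)=\prod_iw(x_{i+1},x_i|z').
\]
With $n=2$ this is (i). With $z'=z$ it is Kolmogorov's criterion for each
fixed $z$. That gives the ratio in (ii), with $k(\cdot,z)$ determined up to a
factor depending on $z$. Choose these factors so that $k(o,z)=k(z,o)$.

It remains to prove that $k$ is symmetric. With $\psi=\log k$, a jump $x\to y$
at time $s$ contributes
$\sum_\pm[\psi(y,\omega_{s\pm\tau})-\psi(x,\omega_{s\pm\tau})]$ to $J$. Take a
jump $z\to z'$ at time $s$, and move a jump $x\to y$ from just before
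$s+\tau$ to just after it. With $\sigma(x,z)=\psi(x,z)-\psi(z,x)$, the change
in $J$ is
\[
\sigma(y,z')-\sigma(x,z')-\sigma(y,z)+\sigma(x,z)=0 .
\]
Summing along walks from $o$ gives
$\sigma(x,z)=\sigma(x,o)+\sigma(o,z)=0$.
\end{proof}

\begin{proof}[Proof of (b)]
Sufficiency is Theorem 1. For necessity, let $\mathsf P$ be Wiener measure
with Lebesgue marginals. As in the last step of Theorem 1, the stationary
window has a density $G>0$. Reversibility on $[0,3\tau]$ gives
\begin{equation}\label{G}
G(W_0)\Lambda(\omega)=G(W_{2\tau})\Lambda(\theta\omega).
\end{equation}
Let the subscripts $1,2$ denote partial derivatives. Put $\rho=b^2/4D+b_1/2$
and $A(x,z)=\rho(x,z)-\rho(z,x)$. Girsanov's formula is
\[
\log\Lambda(\omega)=\frac1{2D}\int_\tau^{3\tau}
b(\omega_s,\omega_{s-\tau})\circ d\omega_s
-\int_\tau^{3\tau}\rho(\omega_s,\omega_{s-\tau})\,ds .
\]
For $s\in I=[4\tau/3,5\tau/3]$ write $x=\omega_s$, $y=\omega_{s+\tau}$ and
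$z=\omega_{s-\tau}$. The law of these three paths is equivalent to that of
independent Brownian motions. The terms of
$\log\Lambda(\omega)-\log\Lambda(\theta\omega)$ that involve $x$ are
\begin{multline*}
\frac1{2D}\int_I\bigl\{[b(x,z)+b(x,y)]\circ dx+b(z,x)\circ dz
+b(y,x)\circ dy\bigr\}\\
-\int_I[A(x,z)-A(x,y)]\,ds .
\end{multline*}
Let $g$ be smooth and supported inside $I$. By (\ref{G}) and the
Cameron--Martin theorem, this expression is almost surely unchanged by
$x\to x+\eta g$. Differentiate in probability at $\eta=0$. This is justified
by Taylor's formula after stopping the paths on leaving a compact set.
Integrating the term with $g'$ by parts, we obtain $\int_Ig\,dN=0$, where
\[
dN=\frac{C(x,z)\circ dz+C(x,y)\circ dy}{2D}-[A_1(x,z)-A_1(x,y)]\,ds
\]
and $C(x,z)=b_2(z,x)-b_2(x,z)$. Using a countable dense set of $g$, we see
that $N$ is constant. Its quadratic variation is
$(2D)^{-1}\int[C(x,z)^2+C(x,y)^2]\,ds$, and $(x,y,z)$ has full support. Hence
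$C\equiv0$, and then $A_1(x,z)\equiv A_1(x,y)$. As in (a), it follows that
$A(x,z)=V(x)-V(z)$ with $V=A(\cdot,0)$.

Since $b_2$ is symmetric, the formula
\[
2D\log k(x,z)=\int_0^xb(u,0)\,du+\int_0^zb(u,0)\,du
+\int_0^x\!\!\int_0^zb_2(u,u')\,du'\,du
\]
defines a symmetric $k$. It satisfies $b=2D\,\partial_x\log k$ and
$L_xk/k=\rho$, so (\ref{comm}) holds. The derivation of (\ref{long}) did not
use $Z<\infty$. Dividing (\ref{G}) by (\ref{long}) shows that $G/F$ takes the
same value at $W_0$ and at $W_{2\tau}$. The joint law of these windows is
equivalent to $\mathsf P\otimes\mathsf P$. Thus $G/F$ is constant, and
$Z<\infty$.
\end{proof}

For a linear feedback, $b=f(x)+\beta z$ with $\beta\ne0$, we have
$A_{12}=\beta[f'(x)-f'(z)]/2D$. Such an equation can be reversible only if $f$
is affine. In particular, the double-well equation of \cite{tp} is never
reversible, although its two-state approximation always is.

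Now consider the $N$ globally coupled spins of \cite{kmr}. Each spin flips up
at rate $r_+(n_z)$ and down at rate $r_-(n_z)$, where $n_z$ counts the up
spins of the delayed state. Condition (i) makes $r_+r_-$ constant. In (ii),
$\log k=n_x\ell(n_z)+c(z)$ with $\ell=\frac12\log(r_+/r_-)$. Symmetry requires
$n_x[\ell(n_z)-\ell(0)]=n_z[\ell(n_x)-\ell(0)]$, that is, $\ell$ is affine. So
$r_\pm(n)=c_\pm\beta^{\pm n}$, with $\beta\neq1$ if there is feedback. Since
$R=Nr_+(n_z)+n_x(r_--r_+)(n_z)$, condition (iii) says in the same way that
$r_--r_+$ is affine on $\{0,\dots,N\}$. The second difference of this function
is $(\beta+\beta^{-1}-2)(r_--r_+)$, which vanishes for at most one $n$.

For $N\ge3$ the network with feedback is therefore never reversible, so the
extension to more spins anticipated in \cite{kmr} cannot rest on
reversibility. For $N=2$ the remaining condition is $r_+(1)=r_-(1)$, which
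gives exactly the reversible model of \cite{kmr}. Corollary 1 supplies its
correlation functions at all lags, as asked there.

\section{THE ENCRYPTION MODEL WITH NOISE}

In Ohira's encryption model, $N$ bits $s_i=\pm1$ follow the rule
$s_i(t)=-s_{p_i}(t-\tau_i)$. The key contains the permutation $(p_i)$ and the
delays $\tau_i>0$. We consider a noisy version in continuous time. Bit $i$
flips at rate $r(1+\eps)/(1-\eps)$ when it violates the rule, and at rate
$r(1-\eps)/(1+\eps)$ when it obeys it, where $0<\eps<1$. Correlation functions
of such one-way rings were studied in \cite{km}.

The state at time $t$ consists of the paths of the bits $s_{p_i}$ on
$[t-\tau_i,t]$. The free process consists of independent bits flipping at rate
$r$.

\begin{corollary}
Relative to the free process, the unique stationary law has the density
$Z^{-1}\prod_i[1-\eps\,s_i(t)s_{p_i}(t-\tau_i)]$. The law of the bits at one
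time is
\[
\frac{1}{2^NZ}\prod_i\bigl(1-\eps e^{-2r\tau_i}s_is_{p_i}\bigr),\qquad
Z=\prod_{\text{cycles }c}\Bigl(1+\prod_{i\in c}(-\eps e^{-2r\tau_i})\Bigr).
\]
\end{corollary}

\begin{proof}
Each bit follows (\ref{rates}) with $k=1-\eps xz$, and (\ref{comm}) holds with
$V=0$. Advance by a time shorter than every delay, and apply (\ref{exchange})
to the new piece of bit $i$ and the oldest piece of bit $p_i$. Since $(p_i)$
is a permutation, each oldest piece occurs in exactly one factor $M^*$, which
integrates to one. Uniqueness follows from Doeblin's condition. In the free
process, given the present bits, the variables $s_{p_i}(t-\tau_i)$ are
independent with means $e^{-2r\tau_i}s_{p_i}$. This gives the one-time law.
When the product is expanded and summed, only unions of cycles survive.
\end{proof}

Thus the stationary statistics disclose much of the key. For known $r$ and
$\eps$, they determine every cycle of length at least three up to orientation,
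together with its delays. Weaknesses of the noiseless scheme were reported in
\cite{melchert}.

\section{RESONANCE BETWEEN NOISE AND DELAY}

In this section $V=0$, $m$ is a probability, and $k$ is bounded. Fix a state
$c$. A \emph{residence} is a maximal time interval on which $X\ne c$. In case
(D) we take $S=\mathbb R$ and $c=1$, and count only the intervals in which $X$
reaches $-1$. The histogram $h(du)$ is the stationary mean number, per unit
time, of residences with length in $du$. Let $h_0$ be the histogram of the
free process.

\begin{theorem}
For commuting feedback and $0<u<\tau$,
\begin{equation}\label{hist}
h(du)=Z^{-1}\bigl(e^{(\tau-u)L_x}k\bigr)(c,c)\;h_0(du).
\end{equation}
\end{theorem}

\begin{proof}
Count the residences $[s,s+u]$ with $0<s<\delta$ and $u$ in a set
$E\subset(0,\tau-\delta)$. They lie in one window, so (\ref{law}) applies. The
end of such a residence is a stopping time of the free process, and its
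beginning is a stopping time of the reversed process. Using the strong Markov
property in both directions, we get
\[
\delta\,h(E)=\frac1Z\int_0^\delta ds\int_Eh_0(du)\,
\bigl\langle k(Y_{\tau-s-u},Y^*_s)\bigr\rangle ,
\]
where $Y$ and $Y^*$ are independent, start at $c$, and have generators $L$ and
$L^*$. Divide by $\delta$ and let $\delta\to0$, using bounded convergence.
\end{proof}

We first apply this to a binary element with states $\pm1$. Let $0<p,q<1$ and
$\gamma>0$, and take the rates
\begin{equation}\label{binary}
\begin{aligned}
w(-,+|-)&=\frac{\gamma pq}{1-p}, &\qquad w(-,+|+)&=\gamma(1-q),\\
w(+,-|+)&=\frac{\gamma pq}{1-q}, &\qquad w(+,-|-)&=\gamma(1-p).
\end{aligned}
\end{equation}
These have the form (\ref{rates}) with $L(-,+)=\gamma p$ and
$L(+,-)=\gamma q$, so that $m_+=p/(p+q)$ and $m_-=q/(p+q)$. The matrix
$K=1+L/\gamma$ is the transition matrix of Ohira's element. Equivalently,
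\[
k=1+\eps\,\phi(x)\phi(z),\qquad \eps=1-p-q,
\]
where $\phi(+)=\sqrt{q/p}$ and $\phi(-)=-\sqrt{p/q}$. We have
$L\phi=-\lambda\phi$ with $\lambda=\gamma(p+q)$, and
$Z=1+\eps e^{-\lambda\tau}$. The symmetric element of \cite{tp,fi} is the case
$p=q$.

Every reversible binary element has the form (\ref{binary}). Indeed, if $\Pi$
is the product in Theorem 2(i), take for $\gamma$ the larger root of
$[\gamma-w(+,-|-)][\gamma-w(-,+|+)]=\Pi$, and read off $p$ and $q$ from the
right column of (\ref{binary}).

\begin{corollary}
Put $\nu=\gamma pq/(1-p)$. The histogram of residences in the state $-1$ has
the density
\begin{equation}\label{hbin}
h(u)=\frac1Z\times
\begin{cases}
\dfrac{\gamma^2pq}{p+q}\,e^{-\gamma pu}
\bigl(p+q\eps e^{-\lambda(\tau-u)}\bigr),&u<\tau,\\[2ex]
(1-p)\,\nu^2e^{-\gamma p\tau-\nu(u-\tau)},&u>\tau .
\end{cases}
\end{equation}
For positive feedback, $\eps>0$, it has a peak at the delay if and only if
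$q^2\eps>p^2$. For fixed $q,\gamma,\tau$ with $\gamma\tau\ge2$, the height
$h(\tau-)$ has a unique maximum in $p$, located at the root of
\begin{equation}\label{res}
(\gamma\tau p-1)\,e^{\gamma\tau p}=(1-q)\,e^{-\gamma\tau q}.
\end{equation}
\end{corollary}

\begin{proof}
The first line is (\ref{hist}) with $c=+1$ and
$h_0(u)=m_+\gamma^2pq\,e^{-\gamma pu}$. Let $\Phi(u)$ be the probability that
$X=-1$ throughout a given interval of length $u$. Then
$\Phi(u)=\int(u'-u)_+\,h(du')$, so $h=\Phi''$. By (\ref{law}),
$\Phi(\tau)=(1-p)e^{-\gamma p\tau}/Z$. For $u>\tau$ the exit rate is $\nu$, so
$\Phi(u)=\Phi(\tau)e^{-\nu(u-\tau)}$. This gives the second line. There is no
atom at $\tau$, since almost surely no two jumps are exactly $\tau$ apart.

The ratio $h(\tau-)/h(\tau+)=(1-p)(1-q)/pq$ exceeds one when $\eps>0$. In that
case $h$ is strictly convex on $(0,\tau)$, and $h'(\tau-)$ has the sign of
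$q^2\eps-p^2$. This proves the criterion for a peak. Finally, with
$s=\gamma\tau$,
\[
\frac{\gamma^2q(1-q)}{h(\tau-)}=\frac{e^{sp}+(1-q)e^{-sq}}{p}-e^{-sq}.
\]
The derivative in $p$ has the sign of $(sp-1)e^{sp}-(1-q)e^{-sq}$. This is
strictly increasing, negative at $p=1/s$, and positive at $p=2/s$.
\end{proof}

For long delays, (\ref{res}) gives $\gamma p\tau\to1$. The peak criterion
fails whenever $p=q$. A peak under positive feedback, which is what Ohira
observed, therefore needs asymmetry in continuous time and is absent from the
element solved in \cite{fi}. For his value $q=1/2$, the peak is present
exactly when $p<1/4$.

His discrete-time element fits the same scheme. For positive commuting
matrices $Q$ and $K$, let $X_{t+1}=y$ with probability
$Q(x,y)K(y,z)/(QK)(x,z)$, where $x=X_t$ and $z=X_{t-\tau}$. Sum the weight
$K(x_{\tau+1},x_0)\prod_{i=0}^{\tau}Q(x_i,x_{i+1})$ over its first or over its
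last variable. Because $QK=KQ$, both sums give the same function, so this
weight is proportional to the stationary law. The case $Q(x,y)=m(y)$ is the
model of \cite{ohira,sato}.

We now turn to a particle in a double well. Let
\[
U(x)=\frac{x^4}4-\frac{x^2}2+\frac{Dx}2\log\frac qp .
\]
Let $\lambda$ now be the spectral gap of $L$, and $\phi$ its eigenfunction,
with $\int\phi^2dm=1$. The quartic growth of $U$ makes the semigroup
ultracontractive \cite{ds}, so $\phi$ is bounded. Writing $m(x)$ for the
density of $m$, we have
\begin{equation}\label{flux}
D\,m(x)\phi'(x)=\lambda\int_x^\infty\phi\,dm=-\lambda\int_{-\infty}^x\phi\,dm .
\end{equation}
Thus $\phi'$ is bounded. Since $\phi$ has a single zero, (\ref{flux}) also
shows that $\phi$ can be taken increasing. Put $k=1+\eps\phi(x)\phi(z)$ with
$\eps=1-p-q$. Whenever $\inf k>0$, Theorems 1 and 3 apply to
\begin{equation}\label{well}
dX_t=\Bigl[-U'(X_t)+\frac{2D\eps\,\phi'(X_t)\phi(X_{t-\tau})}
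{1+\eps\,\phi(X_t)\phi(X_{t-\tau})}\Bigr]dt+\sqrt{2D}\,dB_t .
\end{equation}
The stationary density of $X_t$ and the histogram for $u<\tau$ are, without
approximation,
\begin{equation}\label{hwell}
m(x)\,\frac{1+\eps e^{-\lambda\tau}\phi(x)^2}{1+\eps e^{-\lambda\tau}},
\qquad
h(du)=\frac{1+\eps\,\phi(1)^2e^{-\lambda(\tau-u)}}{1+\eps e^{-\lambda\tau}}\,
h_0(du).
\end{equation}
For this equation the reduction of the histogram to two states can be proved.

\begin{theorem}
Fix $0<p,q<1$ and $s>0$. Then $\inf k>0$ for all small $D$. Let $D\to0$ and
$\lambda\tau\to(p+q)s$. For every closed interval $E\subset(0,1)$, the
quantity $\tau h(\tau E)$ for (\ref{well}) converges to its value for
(\ref{hbin}) with $\gamma\tau=s$.
\end{theorem}

\begin{proof}
By (\ref{hwell}), only the free diffusion has to be studied. We use a standard
metastability argument and the classical hitting formulas \cite{kt}. Let $T_y$
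be the hitting time of $y$, and put
\[
\mathcal R=E_{-1}T_1+E_1T_{-1}=\int_{-1}^1\frac{dx}{D\,m(x)},\qquad
\chi(x)=P_x(T_1<T_{-1}).
\]
On $[-1,1]$, $\chi'=1/(D\mathcal Rm)$. By Laplace's method,
$D\log\mathcal R\to1/4$, the measure $m$ concentrates at $\pm1$ with masses
$m_\pm$, and the probability measure $d\chi$ concentrates at $0$. For fixed
$a\in(0,1)$,
\begin{equation}\label{small}
\int_a^\infty\frac{m([x,\infty))}{D\,m(x)}\,dx
+\int_{-\infty}^{-a}\frac{m((-\infty,x])}{D\,m(x)}\,dx=o(\mathcal R).
\end{equation}
Indeed, the part with $|x|\le1$ is $o(\mathcal R)$ by the concentration of
$d\chi$, and the rest is $O(1/D)$.

The test function $\chi$ has Dirichlet form $1/\mathcal R$ and variance
tending to $m_+m_-$, so $\lambda=O(1/\mathcal R)$. By (\ref{flux}) and
(\ref{small}), $\phi$ varies by $o(\|\phi\|_\infty)$ on each of $[a,\infty)$
and $(-\infty,-a]$. The conditions $\int\phi\,dm=0$ and $\int\phi^2dm=1$ then
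force $\phi\to\sqrt{q/p}$ and $\phi\to-\sqrt{p/q}$, uniformly on these two
sets. Since $k$ is bilinear in $\phi(x)$ and $\phi(z)$, its infimum tends to
the smallest value of the binary kernel, which is positive. Solving
(\ref{flux}) for $\phi'$ and integrating over $[-1,1]$ gives
$\phi(1)-\phi(-1)\sim\lambda\mathcal R\,m_+\sqrt{q/p}$. Hence
$\lambda\mathcal R\to1/(m_+m_-)$.

Free residences occur with frequency $1/\mathcal R$. Each consists of a
crossing from $1$ to $-1$, followed by a first passage from $-1$ to $1$. These
crossings occupy the fraction $\int\chi(1-\chi)\,dm\to0$ of the time, so their
mean length is $o(\mathcal R)$. The Green measure for the passage to $1$ is
\[
\Gamma(x,dy)=m(dy)\int_{\max(x,y)}^1\frac{du}{D\,m(u)},\qquad x,y<1 .
\]
By (\ref{small}), its mass is at most $(m_-+o(1))\mathcal R$ for all $x$.
Uniformly in $x\le-a$, its mass on $(-\infty,-a]$ is $(m_-+o(1))\mathcal R$.
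Kac's formula $E_xT_1^n=n\int\Gamma(x,dy)E_yT_1^{n-1}$ gives, by induction,
$E_{-1}T_1^n\sim n!\,(m_-\mathcal R)^n$. So the residence length is
asymptotically exponential with mean $m_-\mathcal R$.

With $\gamma=\lambda/(p+q)$, we have $m_-\mathcal R\sim1/(\gamma p)$ and
$1/\mathcal R\sim m_+\gamma q$. The rescaled $h_0$ therefore converges weakly
to that of the free binary element. Inserting this and $\phi(1)^2\to q/p$ in
(\ref{hwell}) gives the first line of (\ref{hbin}).
\end{proof}

\section{Summary}

We have shown that delayed feedback obeying the commutation relation
(\ref{comm}) has the explicit stationary law (\ref{law}). In the two settings
of Theorem 2, this solves every time-reversible model. The exact theory of the
resonance between noise and delay is thereby extended to asymmetric elements
in continuous time and, for residence times below the delay, to a nonlinear
Langevin equation. We have not solved the binary element with four unrelated
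rates or the double well with linear feedback. Theorem 2 shows that both are
irreversible.

\end{document}
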